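\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title{Hitchin's formula for the Wess-Zumino term\\ from one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Hitchin's formula relating the Wess-Zumino term and the energy of a harmonic map $g:\Sigma\rightarrow G$ to the holonomy of the Chern-Simons line bundle. Three-dimensional gauge theory is replaced by one integration by parts on $\Sigma$, applied to the difference of two flat connections. This yields both the value of the holonomy and its gauge invariance. The formulae for the sphere and the torus follow.
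\end{abstract}

\section{Introduction}

A harmonic map $g$ from a closed Riemann surface $\Sigma$ to a compact, simple, simply connected Lie group $G$ has two basic numerical invariants: its energy $E$, and its Wess-Zumino term $\Gamma(g)\in\R/2\pi\Z$. It also determines a loop $\gamma$ of flat connections on $\Sigma$. Hitchin \cite[Theorem 5]{Hit} showed that the Chern-Simons line bundle has holonomy
$$H(\gamma)=\exp i(3\pi cE-\Gamma(g))$$
around this loop, where $c$ is the constant normalizing the invariant $3$-form of $G$. Since the holonomy is unchanged when the connections are gauge transformed, the formula allows one to compute $\Gamma(g)$, for instance the volume enclosed by a minimal surface in $S^3$, from the energy and a path in the moduli space of flat connections.

Hitchin's proof rests on the transformation law of the Chern-Simons $3$-form and on Freed's field theory for $3$-manifolds with boundary \cite{Freed}. A self-contained proof for $SU(2)$, which extends to surfaces of constant mean curvature, was given by Heller, Heller and Traizet \cite{HHT}. Following Ramadas, Singer and Weitsman \cite{RSW}, they extend connections and gauge transformations over a $3$-manifold, expand the transformed Chern-Simons form to obtain a cocycle, differentiate the cocycle, and compare the result term by term with the transformed connection form of the line bundle.

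None of these steps is needed here. If $a$ and $b$ are flat connections and $v=a-b$, then $d_av=\frac12[v,v]$, and the right hand side is {\it even} in $v$. We integrate this equation against a Lie algebra-valued function. Taking $b=0$ gives the Wess-Zumino term, and interchanging $a$ and $b$ gives the gauge invariance. The energy appears as the area of a half-disc. No connection is extended over a bounding $3$-manifold, and the Chern-Simons form is used only to read off the definition of the line bundle.

The statements we prove are known, and it is the route which is meant to be new. The division of $\gamma$ into two arcs and the integral in Proposition \ref{arc} are Hitchin's. Proposition \ref{wz} is the classical first variation of the Wess-Zumino term \cite{Wit}, which he uses for the sphere. The skew form below, and integration by parts in it, go back to Atiyah and Bott \cite{AB}. The function $W$ in Proposition \ref{gauge} is the cocycle of \cite{RSW}, obtained here as a boundary term.

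The proof occupies Sections 2 to 5. In Section 6 we deduce the results of \cite{Hit} for the sphere and the formula for the torus.

\section{The Wess-Zumino term}

Let $\Sigma$ be closed, connected and oriented, and regard $G$ as a group of matrices. Write $B$ for the Killing form of $\lie{g}$ and $\omega$ for the Maurer-Cartan form. Products of forms inside $B(\,,\,)$ and $[\,,\,]$ are exterior products. As in \cite{Hit}, put
$$\Omega=cB(\omega,[\omega,\omega]),\qquad c=-\frac{\vert\beta\vert^2}{48\pi},$$
where $\beta$ is the highest root. With this constant the periods of $\Omega$ are the elements of $2\pi\Z$, which is all that the proof uses about $c$.

Because $G$ is $2$-connected, every smooth map $u:\Sigma\rightarrow G$ is homotopic to the constant map $e$. It therefore extends over a compact oriented $3$-manifold with boundary $\Sigma$, and $\Gamma(u)\in\R/2\pi\Z$ is defined as the integral of the pull-back of $\Omega$ over that manifold. Clearly $\Gamma(e)=0$ and $\Gamma(ku)=\Gamma(u)$ for constant $k\in G$. For a path of maps $u(t)$, attaching a collar gives
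\begin{equation}
\Gamma(u(1))-\Gamma(u(0))=\int_{[0,1]\times\Sigma}u^*\Omega .
\label{collar}
\end{equation}
All paths are continuous and piecewise smooth, a prime denotes the derivative along the path, and equations involving $\Gamma$ hold modulo $2\pi$.

A connection on $\Sigma\times G$ is a form $a\in{\cal A}=\Omega^1(\Sigma,\lie{g})$, with curvature $F_a=da+\frac12[a,a]$ and covariant derivative $d_a=d+[a,\,\cdot\,]$. Maps $u:\Sigma\rightarrow G$ act on the right by
$$a\cdot u=u^{-1}au+u^{-1}du,$$
preserving flatness. For paths $a(t)$ and $u(t)$, the product rule gives
\begin{equation}
(a\cdot u)'=u^{-1}a'u+d_{a\cdot u}\,\xi,\qquad \xi=u^{-1}u'.
\label{product}
\end{equation}
We define a skew form on ${\cal A}$, and a real number attached to a path in ${\cal A}$, by
$$\langle v,w\rangle=6c\int_\Sigma B(v,w),\qquad S(a)=\int\langle a,a'\rangle\,dt .$$
The form is unchanged if $v$ and $w$ are conjugated by the same map $u$. Here is the integration by parts.

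\begin{prp}\label{parts}
If $a$ and $b$ are flat, then for every $\xi:\Sigma\rightarrow\lie{g}$
$$\langle a-b,d_a\xi\rangle=3c\int_\Sigma B([a-b,a-b],\xi).$$
In particular $\langle a-b,d_a\xi\rangle=\langle b-a,d_b\xi\rangle$.
\end{prp}
\begin{prf}
Put $v=a-b$. From $F_b=F_a-d_av+\frac12[v,v]$ we get $d_av=\frac12[v,v]$. Now integrate $dB(v,\xi)=B(d_av,\xi)-B(v,d_a\xi)$ over $\Sigma$.
\end{prf}

\begin{prp}\label{wz}
For a path of maps $u(t)$, $0\le t\le 1$, the path of connections $z=u^{-1}du$ has $S(z)=\Gamma(u(1))-\Gamma(u(0))$.
\end{prp}
\begin{prf}
By (\ref{product}), $z'=d_z\xi$, so Proposition \ref{parts} for the pair $z,0$ gives
$$\langle z,z'\rangle=3c\int_\Sigma B([z,z],\xi).$$
On $[0,1]\times\Sigma$ we have $u^*\omega=z+\xi\,dt$, and hence $u^*\Omega=3c\,dt\wedge B(\xi,[z,z])$. Compare with (\ref{collar}).
\end{prf}

\section{Harmonic maps}

Give $\Sigma$ a conformal structure, with $*dx=dy$ and $*dy=-dx$ in a holomorphic coordinate $x+iy$. Let $g:\Sigma\rightarrow G$ be harmonic and put $\alpha=g^{-1}dg$. The harmonic map equation and the energy in the metric $-B$ are
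$$d*\alpha=0,\qquad E=-\frac12\int_\Sigma B(\alpha,*\alpha).$$
We also have $d\alpha=-\frac12[\alpha,\alpha]$, and the pointwise identities $[\alpha,*\alpha]=0$ and $[*\alpha,*\alpha]=[\alpha,\alpha]$. So for real $p,q$ the connection $p\,\alpha+q*\alpha$ has curvature $\frac12(p^2+q^2-p)[\alpha,\alpha]$, and it is flat on the circle $p^2+q^2=p$. This circle is the familiar associated family \cite{Poh,Uhl}:
\begin{eqnarray*}
A(\theta)&=&\textstyle\frac12(1-\cos\theta)\,\alpha+\frac12\sin\theta\,*\alpha\\
&=&\textstyle\frac12(1-e^{i\theta})\,\alpha^{1,0}+\frac12(1-e^{-i\theta})\,\alpha^{0,1}.
\end{eqnarray*}
The points $A(0)=0$ and $A(\pi)=\alpha$ are the ends of a diameter.

\begin{prp}\label{arc}
The arc $0\le\theta\le\phi$ has $S(A)=3c(\phi-\sin\phi)E$. In particular the semicircle from $0$ to $\alpha$ has $S(A)=3\pi cE$.
\end{prp}
\begin{prf}
By skew-symmetry, $S(A)=\langle\alpha,*\alpha\rangle\int(p\,dq-q\,dp)$. The first factor is $-12cE$. The arc runs clockwise from the origin on a circle of radius $\frac12$, so the second factor is $-2$ times the area $\frac18(\phi-\sin\phi)$ cut off by its chord.
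\end{prf}

\section{The Chern-Simons line bundle}

The Chern-Simons line bundle is $L={\cal A}\times\C$, with the connection for which
\begin{equation}
\mbox{parallel transport along a path $a$ is multiplication by $\exp iS(a)$.}
\label{transport}
\end{equation}
This is the connection of \cite[\S 4]{Hit}. There the path is viewed as a connection on the cylinder $[0,1]\times\Sigma$, with curvature $F=F_a+dt\wedge a'$, and one exponentiates the integral of $6cB(a,F)-cB(a,[a,a])$. As $a$ has no $dt$ component, this form is just $-6c\,dt\wedge B(a,a')$. Its integral is $S(a)$ when the cylinder induces the given orientation of $\Sigma$ on its initial end, which is the sign used in the calculations of \cite{Hit}.

The behaviour of $S$ under gauge transformations comes from the symmetry in Proposition \ref{parts}. Put
$$W(a,u)=\Gamma(u)-\langle u^{-1}au,u^{-1}du\rangle .$$

\begin{prp}\label{gauge}
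If $a(t)$ is a path of flat connections and $u(t)$ a path of maps, $0\le t\le1$, then
$$S(a\cdot u)=S(a)+W(a(1),u(1))-W(a(0),u(0)).$$
\end{prp}
\begin{prf}
The connections $b=a\cdot u$ and $z=0\cdot u$ are flat. We have $b-z=u^{-1}au$, and by (\ref{product})
$$b'+z'=u^{-1}a'u+d_b\xi+d_z\xi .$$
When we pair these two expressions the terms in $\xi$ cancel, by Proposition \ref{parts}. Hence
$$\langle a,a'\rangle=\langle b-z,b'+z'\rangle=\langle b,b'\rangle-\langle z,z'\rangle+\langle b,z\rangle' .$$
Integrate in $t$, using Proposition \ref{wz} and $\langle b,z\rangle=\langle u^{-1}au,u^{-1}du\rangle$.
\end{prf}

Take $a$ constant in the proposition. Then parallel transport along a gauge orbit, from $a$ to $a\cdot u$, is multiplication by $\exp iW(a,u)$, whichever path of maps is used to join $e$ to $u$. Concatenating two such paths gives
\begin{equation}
W(a,u_1u_2)=W(a,u_1)+W(a\cdot u_1,u_2).
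\label{cocycle}
\end{equation}
So these transports define an action of the gauge group on $L$ over the flat connections, and Proposition \ref{gauge} says exactly that the action preserves the connection. This equivariant bundle is what is meant by the Chern-Simons line bundle on the singular moduli space ${\cal M}$ of flat connections. The stabilizer of the trivial connection acts trivially on its fibre, since $W(0,k)=0$ for constant $k$.

\begin{rmk}
The expression $\langle b-z,b'+z'\rangle$ is what the relative Chern-Simons form of a pair of connections \cite{CS} reduces to on a cylinder. This explains why it should be gauge invariant, but we have not used the fact.
\end{rmk}

\section{The holonomy formula}

Choose a homotopy $g_\theta$, $\pi\le\theta\le2\pi$, from $g$ to $e$. Hitchin's loop $\gamma$ follows $A(\theta)$ for $0\le\theta\le\pi$, and then returns to $0$ through the connections $g_\theta^{-1}dg_\theta$, which all represent the same point of ${\cal M}$.

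\begin{thm}[Hitchin]\label{main}
Let $g:\Sigma\rightarrow G$ be a harmonic map of energy $E$ from a closed surface of any genus to a compact, simple, simply connected Lie group. Then
\begin{itemize}
\item the holonomy of $L$ around $\gamma$ is
$$H(\gamma)=\exp i(3\pi cE-\Gamma(g)),$$
whatever the choice of homotopy;
\item every closed loop of the form $\gamma(\theta)\cdot u(\theta)$, where $u(\theta)$ is a path of gauge transformations, not necessarily closed, has the same holonomy.
\end{itemize}
\end{thm}
\begin{prf}
The semicircle contributes $3\pi cE$ to $S(\gamma)$ by Proposition \ref{arc}, and the return path contributes $\Gamma(e)-\Gamma(g)$ by Proposition \ref{wz}. With (\ref{transport}) this is the first statement.

The loop $\gamma$ begins and ends at $0$, so Proposition \ref{gauge} gives
$$S(\gamma\cdot u)-S(\gamma)=\Gamma(u(2\pi))-\Gamma(u(0)).$$
If $\gamma\cdot u$ is closed then $u^{-1}du$ is the same at both ends. Thus $u(2\pi)=ku(0)$ for a constant $k$, and the difference vanishes.
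\end{prf}

In applications one has a convenient gauge $b(\theta)=A(\theta)\cdot u(\theta)$, $0\le\theta\le\pi$, with $b(0)=0$. Then $u(0)$ is constant and $b(\pi)=h^{-1}dh$ for $h=gu(\pi)$. By (\ref{cocycle}), $W(\alpha,u(\pi))=\Gamma(h)-\Gamma(g)$, so Propositions \ref{arc} and \ref{gauge} give
\begin{equation}
S(b)-\Gamma(h)=3\pi cE-\Gamma(g).
\label{working}
\end{equation}
Any other solution of $h^{-1}dh=b(\pi)$ differs by a constant left factor and may be used instead. The exponential of $i$ times the left side is the holonomy of $L$ around the loop in ${\cal M}$, computed in the lift $b$. It is an equivariant holonomy in the sense of \cite{FP}.

\begin{rmk}
Nothing requires the arc to be a semicircle. Suppose $\alpha$ is any $1$-form for which all the $A(\theta)$ are flat, with $E$ defined by the same integral, and that $A(\phi)=f^{-1}df$ for some $\phi$. The same proof gives the holonomy $\exp i(3c(\phi-\sin\phi)E-\Gamma(f))$. For $SU(2)$ this is the formula of \cite[Theorem 2]{HHT} for surfaces of constant mean curvature, where the spectral parameter is $e^{-i\theta}$.
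\end{rmk}

\section{The sphere and the torus}

On $S^2$ we can write $A(\theta)=u(\theta)^{-1}du(\theta)$ for all $\theta$, with $u(\theta)$ equal to $e$ at a base point. Then $u(0)=u(2\pi)=e$, and $u(\pi)$ is a left translate of $g$. As in \cite[Theorem 4]{Hit}, Propositions \ref{wz} and \ref{arc} for $\phi=2\pi$ and $\phi=\pi$ show that $6\pi cE\in2\pi\Z$ and $\Gamma(g)=3\pi cE$. Thus $\Gamma(g)$ is $0$ or $\pi$, and equals $\vert\beta\vert^2E/16$.

Now let $\Sigma=\R^2/2\pi\Z^2$, oriented by $dx_1\wedge dx_2$, with any conformal structure. In \cite{Hit} the next formula depends on a separate evaluation of $\Gamma$ on a maximal torus. Here that step is supplied by (\ref{cocycle}), which for $a=0$ is the Polyakov-Wiegmann identity \cite{PW}.

\begin{prp}\label{torus}
Suppose a path of gauge transformations takes $A(\theta)$, $0\le\theta\le\pi$, to $b(\theta)=a_1(\theta)dx_1+a_2(\theta)dx_2$, where the $a_j(\theta)$ lie in a Cartan subalgebra and $a_j(0)=0$. Then
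$$\Gamma(g)=3\pi cE-48\pi^2c\int_0^\pi B(a_1,a_2')\,d\theta .$$
\end{prp}
\begin{prf}
Put $\lambda_j=a_j(\pi)$. Since $b(\pi)$ has trivial holonomy, $h_j=\exp(x_j\lambda_j)$ is well defined on $\Sigma$, and we may take $h=h_1h_2$ in (\ref{working}). Each $h_j$ extends over a solid torus by a map which factors through a disc, so $\Gamma(h_j)=0$. By (\ref{cocycle}),
$$\Gamma(h)=-\langle\lambda_1dx_1,\lambda_2dx_2\rangle=-24\pi^2cB(\lambda_1,\lambda_2).$$
On the other hand
$$\langle b,b'\rangle=24\pi^2c\,\bigl(2B(a_1,a_2')-B(a_1,a_2)'\bigr).$$
The boundary term in $S(b)$ is therefore $\Gamma(h)$, and it cancels in (\ref{working}).
\end{prf}

For $G=SU(2)$ such a gauge always exists. Solve $\Phi^{-1}d\Phi=A(\theta)$ on $\R^2$ with $\Phi=e$ at the origin. Translation by $2\pi$ in $x_j$ multiplies $\Phi$ on the left by a matrix $m_j(\theta)$. These two matrices commute, are real analytic in $\theta$, and equal $e$ at $\theta=0$. Their trace-free parts in $\lie{su}(2)\cong\R^3$ are therefore multiples of a nowhere vanishing analytic vector $n(\theta)$: take one which is not identically zero and divide out its finitely many zeros in $[0,\pi]$, or take $n$ constant if both vanish identically. Choose a smooth $k(\theta)\in SU(2)$ with $knk^{-1}$ diagonal. Then $km_jk^{-1}=\exp(2\pi a_j)$ for smooth diagonal $a_j$ with $a_j(0)=0$, and
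$$u=(k\Phi)^{-1}\exp(x_1a_1+x_2a_2)$$
is periodic and takes $A(\theta)$ to $b(\theta)$.

Write $2\pi a_j=\diag(\log\mu_j,-\log\mu_j)$, so that $\mu_j$ is an eigenvalue of $m_j$. Since $B(X,Y)=4\tr XY$ and $c=-1/96\pi$, Proposition \ref{torus} becomes
\begin{equation}
\Gamma(g)=\frac1\pi\int_0^\pi\log\mu_1\,(\log\mu_2)'\,d\theta-\frac{E}{32}.
\label{su2}
\end{equation}
When the $\mu_j$ are viewed as functions on the spectral curve of \cite{Hit90}, this is Hitchin's formula in terms of hyperelliptic integrals. Interchanging $\mu_1$ and $\mu_2$ reverses the sign of the first term modulo $2\pi$, and gives the form printed in \cite{Hit}.

\begin{ex}
To check the signs, take the square torus and $g=\diag(e^{ix_1},e^{-ix_1})$. Then $E=16\pi^2$, $\log\mu_1=i\pi(1-\cos\theta)$ and $\log\mu_2=i\pi\sin\theta$. The two terms of (\ref{su2}) are $\pi^2/2$ and $-\pi^2/2$. So $\Gamma(g)=0$, as it must be for a map which factors through a circle.
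\end{ex}

\begin{thebibliography}{99}

\bibitem{AB} M.~F.~Atiyah and R.~Bott, The Yang-Mills equations over Riemann surfaces, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 308} (1983), 523--615.

\bibitem{CS} S.-S.~Chern and J.~Simons, Characteristic forms and geometric invariants, {\it Ann. of Math.} {\bf 99} (1974), 48--69.

\bibitem{FP} R.~Ferreiro P\'erez, Equivariant differential characters and Chern-Simons bundles, arXiv:1907.00292.

\bibitem{Freed} D.~S.~Freed, Classical Chern-Simons theory, Part 1, {\it Adv. Math.} {\bf 113} (1995), 237--303.

\bibitem{HHT} L.~Heller, S.~Heller and M.~Traizet, Application of Chern-Simons gauge theory to the enclosed volume of constant mean curvature surfaces in the 3-sphere, arXiv:2506.20142.

\bibitem{Hit90} N.~J.~Hitchin, Harmonic maps from a 2-torus to the 3-sphere, {\it J. Differential Geom.} {\bf 31} (1990), 627--710.

\bibitem{Hit} N.~J.~Hitchin, The Wess-Zumino term for a harmonic map, {\it J. Reine Angew. Math.} {\bf 543} (2002), 83--101; arXiv:math/0008038.

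\bibitem{Poh} K.~Pohlmeyer, Integrable Hamiltonian systems and interactions through quadratic constraints, {\it Comm. Math. Phys.} {\bf 46} (1976), 207--221.

\bibitem{PW} A.~M.~Polyakov and P.~B.~Wiegmann, Goldstone fields in two dimensions with multivalued actions, {\it Phys. Lett. B} {\bf 141} (1984), 223--228.

\bibitem{RSW} T.~R.~Ramadas, I.~M.~Singer and J.~Weitsman, Some comments on Chern-Simons gauge theory, {\it Comm. Math. Phys.} {\bf 126} (1989), 409--420.

\bibitem{Uhl} K.~Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), {\it J. Differential Geom.} {\bf 30} (1989), 1--50.

\bibitem{Wit} E.~Witten, Non-abelian bosonization in two dimensions, {\it Comm. Math. Phys.} {\bf 92} (1984), 455--472.

\end{thebibliography}
\end{document}
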